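# Orthogonal self-duality of the multi-species ASEP(q,θ) from 2×2 reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschini, Kuan and Zhou proved that the multi-species ASEP(q,θ) is self-dual with respect to a nested product of q-Krawtchouk polynomials, and that these duality functions are orthogonal. We give a short, self-contained proof for any number of species and arbitrary site capacities, with the exact normalization. After each site is split into sites of capacity one, the normalized duality matrix comes from a product of 2×2 reflections. Orthogonality is then automatic, and duality reduces to one identity for a 4×4 matrix. The proof uses no quantum groups, no q-exponentials, and nothing about q-Krawtchouk polynomials beyond their definition.

## 1. Introduction

**Known results.** The ASEP(q,θ) was introduced by Carinci, Giardinà, Redig and Sasamoto [CGRS]. Kuan [K1] defined its multi-species version and found its reversible measures and a triangular self-duality. Orthogonal self-dualities were found by Carinci, Franceschini and Groenevelt [CFG] for one species and equal capacities, and by Zhou [Z] for the symmetric multi-species process. The general result is Theorem 3.1 of Franceschini, Kuan and Zhou [FKZ], the main theorem of that paper.

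To my knowledge, [FKZ] contains the only previous proof of the general result. It has five ingredients:

1. The generator is obtained from a Casimir element of $U_q(\mathfrak{gl}_{n+1})$ by the ground state transformation of [K1].
2. The relevant modules are made into $*$-representations.
3. A product of q-exponentials is shown to be unitary by q-Baker–Campbell–Hausdorff identities, following [GPVYZ].
4. Its matrix entries are taken from [CFG].
5. The orthogonality constants are computed from the orthogonality relation of the q-Krawtchouk polynomials.

Groenevelt and Wagenaar [GW] later obtained the one-species case, with arbitrary capacities, as a limit of a q-Racah duality. Their proof uses $U_q(\mathfrak{sl}_2)$.

**What is new.** The theorem is that of [FKZ]. The new contribution is a proof that needs none of these five ingredients and does not assume the one-species case. It rests on three observations.

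- For one species and capacity one, the normalized duality matrix is a product of 2×2 reflections (Lemma 2).
- Averaging it over blocks of sites gives the defining series of the q-Krawtchouk polynomials term by term, together with all the constants (Lemma 3).
- For several species, it suffices to apply the same matrix to the subword formed by two consecutive species (Lemma 4).

**Borrowed ideas.** Splitting a site into sites of capacity one is fusion, developed for this process by Kuan [K2]. The matrices $h_j$ below are shifted Hecke generators, whose commutant is used for duality in [K3]. A reduction to two sites is used for the type D ASEP in [BBKLUZ]. Composing rank-one rotations to obtain multivariate polynomials follows [GPV, FKZ]. Lemma 3 is a q-analogue of the classical description of Krawtchouk polynomials as entries of symmetric powers of a 2×2 rotation [Ko]. No result from these papers is assumed.

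## 2. The theorem

Fix $0<q<1$ and put $t=q^2$. Write
$$
\{m\}=\frac{1-t^m}{1-t},\qquad \{m\}!=\{1\}\cdots\{m\},\qquad {m\brack k}=\frac{\{m\}!}{\{k\}!\,\{m-k\}!},\qquad (z;t)_k=\prod_{j=0}^{k-1}(1-zt^j).
$$
Binomial coefficients vanish unless $0\le k\le m$. The symmetric versions used in [FKZ] are $[m]!=q^{-\binom m2}\{m\}!$ and $\binom mk_q=q^{-k(m-k)}{m\brack k}$.

An inequality in an index denotes a partial sum, as in $a^{<x}=\sum_{y<x}a^y$ or $u_{>j}=\sum_{k>j}u_k$. The sum of all entries of $a$ is $|a|$. We identify a measure with its diagonal matrix, and call a square matrix $X$ *orthogonal* if $X^{\mathsf T}X=I$.

### The process

Fix $n,L\ge1$ and positive integers $\theta^1,\dots,\theta^L$, and put $M=|\theta|$. A configuration $\xi$ has $\xi^x_k\ge0$ particles of species $k\in\{0,\dots,n\}$ at site $x$, with $\sum_k\xi^x_k=\theta^x$. Species $n$ represents holes. We write $\xi_k=(\xi_k^1,\dots,\xi_k^L)$.

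The generator is $\mathcal L=\sum_{x=1}^{L-1}\mathcal L_x$, where
$$
\mathcal L_xf(\xi)=\sum_{k\ne l}q^{\operatorname{sgn}(k-l)}\;t^{\xi^x_{<k}}\{\xi^x_k\}\;t^{\xi^{x+1}_{>l}}\{\xi^{x+1}_l\}\,\big(f(\xi^{x,k,l})-f(\xi)\big).\tag{1}
$$
Here $\xi^{x,k,l}$ results from exchanging a $k$ at site $x$ with an $l$ at site $x+1$. Matrices act by $\mathcal Lf(\xi)=\sum_\eta\mathcal L(\xi,\eta)f(\eta)$, so self-duality with respect to $\mathcal D$ means $\mathcal L\mathcal D=\mathcal D\mathcal L^{\mathsf T}$.

The dynamics conserves $(|\xi_0|,\dots,|\xi_n|)$. We call the level sets of this vector *sectors*. Let $\lambda$ be any positive function that is constant on sectors, and put
$$
\mu(\xi)=\lambda(\xi)\,t^{-B(\xi)}\prod_{x,k}\frac{q^{(\xi^x_k)^2/2}}{[\xi^x_k]!},\qquad B(\xi)=\sum_{y<x}\sum_{k<l}\xi^x_k\xi^y_l .\tag{2}
$$
This is the measure $\mu^n$ of [FKZ], the values of $\lambda$ being their weights $a_{\boldsymbol k}$. Zero weights are discussed at the end of Section 6.

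### The duality function

Let $\vartheta,a,b\in\mathbb Z_{\ge0}^L$ with $a,b\le\vartheta$. Define the one-species quantities
$$
D^\vartheta_\alpha(a,b)=\prod_xK(a^x,b^x;\vartheta^x,z_x),\qquad z_x=\frac q\alpha\,t^{(\vartheta-a)^{<x}+b^{>x}},
$$
$$
\nu^\vartheta_\alpha(a)=\prod_x\alpha^{a^x}\binom{\vartheta^x}{a^x}_q q^{-(2\vartheta^{<x}+\vartheta^x)a^x},\qquad
C^\vartheta_\alpha(a,b)=q^{\binom{|a|}2-\binom{|b|}2}\sqrt{\frac{(\alpha q^{1-2|\vartheta-a|};t)_\infty}{(\alpha q^{1-2|b|};t)_\infty}} .
$$
Here, for integers $0\le a,b\le m$,
$$
K(a,b;m,z)=\sum_{k=0}^{\min(a,b)}\frac{(t^{-a};t)_k\,(t^{-b};t)_k}{(t^{-m};t)_k\,(t;t)_k}\,(zt^b)^k\tag{3}
$$
is the q-Krawtchouk polynomial written $K_b(t^{-a};z/t,m;t)$ in [FKZ].

For two configurations $\xi,\eta$, put
$$
b_i=\eta_{\le i}-\xi_{<i}\quad(0\le i\le n),\qquad \vartheta_i=b_i+\eta_{i+1}=\xi_i+b_{i+1}\quad(0\le i<n).
$$
These are the vectors $\boldsymbol\zeta^{(i)}_i$ and $\boldsymbol\theta^{(i)}$ of [FKZ]. Call $(\xi,\eta)$ *admissible* if $b_i\ge0$ for all $i$. For an admissible pair and parameters $\alpha_0,\dots,\alpha_{n-1}$, define
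$$
\mathcal D(\xi,\eta)=\frac{\prod_{i=0}^{n-1}\sqrt{\nu^{\vartheta_i}_{\alpha_i}(\xi_i)\,\nu^{\vartheta_i}_{\alpha_i}(b_i)}\;D^{\vartheta_i}_{\alpha_i}(\xi_i,b_i)}{\sqrt{\mu(\xi)\mu(\eta)}},\qquad
\mathcal C(\xi,\eta)=\prod_{i=0}^{n-1}C^{\vartheta_i}_{\alpha_i}(\xi_i,b_i).\tag{4}
$$
For other pairs a binomial coefficient in (4) vanishes, and $\mathcal D$ and $\mathcal C\mathcal D$ are zero. Note that $\mathcal C(\xi,\eta)$ depends only on the sectors of $\xi$ and $\eta$.

### Square roots

For $0<\alpha_i<q^{2M-1}$, every quantity under a root is positive, and the reader may keep to this range. We also allow any nonzero complex parameters, with roots chosen consistently as follows. For each $\alpha=\alpha_i$, fix $\sqrt\alpha$ and the roots $c_e$ in
$$
s_e=\sqrt\alpha\;q^{-e-1/2},\qquad c_e=\sqrt{1-s_e^2},\qquad \gamma_r=c_0c_1\cdots c_{r-1}.
$$
Thus
$$
c_e^2+s_e^2=1,\qquad s_e=q\,s_{e+1}.\tag{5}
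$$
We take $\sqrt{\nu^\vartheta_\alpha(a)}$ to be a positive multiple of $(\sqrt\alpha)^{|a|}$. Since $(\alpha q^{1-2r};t)_\infty=\gamma_r^2\,(\alpha q;t)_\infty$, we cancel the common factor and take
$$
C^\vartheta_\alpha(a,b)=q^{\binom{|a|}2-\binom{|b|}2}\,\gamma_{|\vartheta-a|}/\gamma_{|b|}.\tag{6}
$$
Call $\alpha$ *regular* if $\gamma_M\neq0$, that is, if $\alpha\notin\{q,q^3,\dots,q^{2M-1}\}$. This is the condition for $\mathcal C$ to have no zero denominator.

**Theorem** ([FKZ, Theorem 3.1]). *The measure $\mu$ is reversible, and the following hold.*

*(a) $\mathcal L_x\mathcal D=\mathcal D\mathcal L_x^{\mathsf T}$ for every $x$. In particular, the process is self-dual with respect to $\mathcal D$.*

*(b) If all $\alpha_i$ are regular, then*
$$
\sum_\xi\mu(\xi)\,\mathcal C(\xi,\eta)\,\mathcal C(\xi,\bar\eta)\,\mathcal D(\xi,\eta)\,\mathcal D(\xi,\bar\eta)=\frac{\delta_{\eta,\bar\eta}}{\mu(\eta)} .
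$$

The entries of $\mathcal D$ are Laurent polynomials in the $\sqrt{\alpha_i}$. By continuity we may therefore assume throughout that all $\alpha_i$ are regular.

## 3. From configurations to words

Give a word $w$ over an ordered alphabet the weight
$$
\pi(w)=t^{\iota(w)},\qquad \iota(w)=\#\{(j,k):j<k,\ w_j<w_k\}.
$$
The words of length $m$ containing each letter $k$ exactly $m_k$ times have total weight
$$
\{m\}!\Big/\prod_k\{m_k\}!\tag{7}
$$
(MacMahon's formula). The fractions of this weight carried by the words ending in $k$, and by those beginning with $l$, are respectively
$$
t^{m_{<k}}\{m_k\}/\{m\}\qquad\text{and}\qquad t^{m_{>l}}\{m_l\}/\{m\}.\tag{8}
$$
Indeed, deleting a final $k$ lowers $\iota$ by $m_{<k}$, and deleting an initial $l$ lowers it by $m_{>l}$. Since $\sum_kt^{m_{<k}}\{m_k\}=\{m\}$, both (7) and (8) follow by induction on $m$.

Let $\sigma_j$ exchange the letters in positions $j$ and $j+1$. The generator of the ordinary multi-species ASEP on this bond is
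$$
\ell_jf(w)=q^{\operatorname{sgn}(w_j-w_{j+1})}\big(f(\sigma_jw)-f(w)\big).
$$
Its conjugate $h_j=\pi^{1/2}\ell_j\pi^{-1/2}$ is the symmetric matrix given by
$$
h_jf(w)=f(\sigma_jw)-q^{\operatorname{sgn}(w_j-w_{j+1})}f(w).\tag{9}
$$

Cut each word in $\{0,\dots,n\}^M$ into consecutive blocks of lengths $\theta^1,\dots,\theta^L$. Let $W_\xi$ be the set of words whose block $x$ contains $\xi^x_k$ letters $k$, for all $x$ and $k$. Let $Z(\xi)$ be the total weight of $W_\xi$, and let $P_\xi=\pi\,1_{W_\xi}/Z(\xi)$ be the corresponding probability measure.

On $W_\xi$, pairs of positions in different blocks contribute the constant $A(\xi)=\sum_{y<x}\sum_{k<l}\xi^y_k\xi^x_l$ to $\iota$. So *under $P_\xi$ the blocks are independent, each with law proportional to $\pi$*, and
$$
Z(\xi)=t^{A(\xi)}\prod_x\frac{\{\theta^x\}!}{\prod_k\{\xi^x_k\}!}.\tag{10}
$$

Define $\Phi(w,\xi)=\sqrt{P_\xi(w)}$, so that $\Phi^{\mathsf T}\Phi=I$. A matrix $X$ indexed by words gives a matrix indexed by configurations,
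$$
\widehat X=\Phi^{\mathsf T}X\,\Phi .
$$
These definitions also make sense when some blocks are empty.

**Lemma 1.**

*(i) For $j=\theta^{\le x}$, we have $\mu^{1/2}\mathcal L_x\,\mu^{-1/2}=\{\theta^x\}\{\theta^{x+1}\}\,\widehat{h_j}$.*

*(ii) If $X$ commutes with every $h_j$, then $\widehat{XY}=\widehat X\widehat Y$ and $\widehat{YX}=\widehat Y\widehat X$ for every matrix $Y$.*

*Proof.* (i) Position $j$ ends block $x$, and position $j+1$ begins block $x+1$. By (8) and independence,
$$
\{\theta^x\}\{\theta^{x+1}\}\,P_\xi(w_j=k,\ w_{j+1}=l)=t^{\xi^x_{<k}}\{\xi^x_k\}\;t^{\xi^{x+1}_{>l}}\{\xi^{x+1}_l\}.
$$
So (1) says that
$$
\mathcal L_x(\xi,\eta)=\{\theta^x\}\{\theta^{x+1}\}\sum_{u\in W_\xi,\ v\in W_\eta}\frac{\pi(u)}{Z(\xi)}\,\ell_j(u,v).
$$
Substitute $\pi(u)\ell_j(u,v)=\sqrt{\pi(u)\pi(v)}\,h_j(u,v)$ and multiply by $\sqrt{Z(\xi)/Z(\eta)}$. This gives (i) with $Z$ in place of $\mu$.

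It remains to see that $Z/\mu$ is constant on sectors. We have $q^{r^2/2}/[r]!=q^{r/2}t^{\binom r2}/\{r\}!$. By (2) and (10), $Z/\mu$ is therefore a sector constant times $t$ raised to the power
$$
A(\xi)+B(\xi)-\sum_{x,k}\binom{\xi^x_k}2=\sum_{k<l}|\xi_k||\xi_l|-\sum_x\binom{\theta^x}2 .
$$
This equality holds because $A+B$ counts the pairs of particles of different species at different sites. The right side is constant on sectors.

(ii) We have $h_jf=0$ exactly when $\pi^{-1/2}f$ is invariant under $\sigma_j$. The range of $\Phi$ consists of those $f$ for which $\pi^{-1/2}f$ is constant on each $W_\xi$. It is therefore the common kernel of the $h_j$ with $j$ and $j+1$ in the same block.

Both $X$ and $X^{\mathsf T}$ commute with the symmetric matrices $h_j$, so both preserve this range. For the projection $\Pi=\Phi\Phi^{\mathsf T}$, this gives $X\Pi=\Pi X\Pi=\Pi X$. Hence
$$
\widehat X\widehat Y=\Phi^{\mathsf T}X\Pi Y\Phi=\Phi^{\mathsf T}\Pi XY\Phi=\widehat{XY},
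$$
and likewise in the other order. ∎

## 4. A product of reflections

In this section and the next, the alphabet has two letters. Call the smaller one a *particle* and the larger one a *hole*. We record a word of length $m\le M$ by its occupation variables: $u_j=1$ for a particle and $u_j=0$ for a hole. Put $\bar u_j=1-u_j$. Then
$$
\iota(u)=\sum_ju_j\,\bar u_{>j}=\sum_ju_j(m-j)-\binom{|u|}2 .\tag{11}
$$

By (5), the matrix
$$
O_e=\begin{pmatrix}c_e&s_e\\ s_e&-c_e\end{pmatrix},
$$
with rows and columns indexed by $0,1$, is orthogonal. For $u,v\in\{0,1\}^m$, define
$$
R(u,v)=\prod_{j=1}^mO_{e_j}(u_j,v_j),\qquad e_j=\bar u_{<j}+v_{>j}.\tag{12}
$$

**Lemma 2.** *The matrix $R$ is orthogonal and commutes with every $h_j$.*

*Proof.* Let $G_j$ act on the $j$th letter of a word by $O_e$ and fix the other letters, where $e$ is the number of holes to the left of $j$ plus the number of particles to the right of $j$. Then $G_j$ is a direct sum of matrices $O_e$, so it is orthogonal.

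In the entry $(G_m\cdots G_1)(u,v)$, the only contributing path from $v$ to $u$ passes through the words $u_1\cdots u_jv_{j+1}\cdots v_m$. Its weight is (12). Hence $R=G_m\cdots G_1$ is orthogonal.

Now fix $j$. The factors of (12) with index other than $j$ and $j+1$ do not change when $\sigma_j$ is applied to $u$ or to $v$. So it suffices to show that $h_j$ commutes with the 4×4 matrix formed by the two remaining factors,
$$
F(u_ju_{j+1},v_jv_{j+1})=O_{e+v_{j+1}}(u_j,v_j)\;O_{e+\bar u_j}(u_{j+1},v_{j+1}),\qquad e=\bar u_{<j}+v_{>j+1}.
$$
Write $c,s,c',s'$ for $c_e,s_e,c_{e+1},s_{e+1}$. In the basis $00,10,01,11$,
$$
F=\begin{pmatrix}
cc'&sc'&s'c'&s'^2\\
sc&-c^2&ss'&-sc'\\
s'c&ss'&-c'^2&-s'c'\\
s^2&-sc&-s'c&cc'
\end{pmatrix},\qquad
h_j=-q^{-1}gg^{\mathsf T},\qquad g=\begin{pmatrix}0\\1\\-q\\0\end{pmatrix}.
$$
Since $s=qs'$,
$$
Fg=F^{\mathsf T}g=\big(0,\ -c^2-s^2,\ q(s'^2+c'^2),\ 0\big)^{\mathsf T}=-g .
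$$
Therefore $Fh_j=-h_j=h_jF$. ∎

## 5. Averaging over blocks

**Lemma 3.** *Cut two-letter words into blocks of lengths $\vartheta^1,\dots,\vartheta^L\ge0$, with $|\vartheta|\le M$. Index configurations by their vectors of particle numbers. Then*
$$
\widehat R(a,b)=U^\vartheta_\alpha(a,b):=C^\vartheta_\alpha(a,b)\,\sqrt{\nu^\vartheta_\alpha(a)\,\nu^\vartheta_\alpha(b)}\;D^\vartheta_\alpha(a,b).
$$

*Proof.* **Step 1: the factor $C$.** Let $u\in W_a$ and $v\in W_b$. Put $z=q/\alpha$, so that $s_e^{-2}=zt^e$. Inspecting the four entries of $O_e$ gives
$$
O_{e_j}(u_j,v_j)=c_{e_j}^{\,\bar u_j-v_j}\;s_{e_j}^{\,u_j+v_j}\;\big(1-u_jv_j\,zt^{e_j}\big).
$$
We multiply each of these three factors over $j$.

For the first, put $r_j=\bar u_{\le j}+v_{>j}$. Then $r_j=e_j+\bar u_j$ and $r_{j-1}=e_j+v_j$. So the first factor equals $\gamma_{r_j}/\gamma_{r_{j-1}}$, and its product telescopes to $\gamma_{|\vartheta-a|}/\gamma_{|b|}$.

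For the second, note that $s_{e_j}=s_{j-1}\,q^{u_{<j}-v_{>j}}$. Also
$$
\sum_j(u_j+v_j)(u_{<j}-v_{>j})=\binom{|a|}2-\binom{|b|}2,
$$
because the mixed terms cancel. By (6), we obtain
$$
R(u,v)=C^\vartheta_\alpha(a,b)\,\rho(u)\rho(v)\,d_z(u,v),\tag{13}
$$
where
$$
\rho(u)=\prod_js_{j-1}^{\,u_j},\qquad d_z(u,v)=\prod_j\big(1-z\,u_jt^{\bar u_{<j}}\,v_jt^{v_{>j}}\big).
$$

**Step 2: the factor $\nu$.** Let $u^x$ be block $x$ of $u$. Since $s_{j-1}^2=\alpha q^{1-2j}$, formula (11) shows that this block contributes
$$
\alpha^{a^x}\,q^{-(2\vartheta^{<x}+\vartheta^x)a^x}\;q^{-a^x(\vartheta^x-a^x)}\;t^{\iota(u^x)}
$$
to $\rho(u)^2$. This is the $x$th factor of $\nu^\vartheta_\alpha(a)$ times the probability $t^{\iota(u^x)}/{\vartheta^x\brack a^x}$ of the block. Hence $\rho(u)=\sqrt{\nu^\vartheta_\alpha(a)}\sqrt{P_a(u)}$, and (13) gives
$$
\widehat R(a,b)=\sum_{u,v}\sqrt{P_a(u)P_b(v)}\,R(u,v)=C^\vartheta_\alpha(a,b)\sqrt{\nu^\vartheta_\alpha(a)\nu^\vartheta_\alpha(b)}\;\,\mathbb E\,d_z(u,v).
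$$
In the expectation, $u$ and $v$ are independent with laws $P_a$ and $P_b$.

**Step 3: the polynomial.** We have $d_z(u,v)=\prod_xd_{z_x}(u^x,v^x)$, and the blocks are independent. It therefore suffices to treat a single block of length $m$, with integers $a,b$ and arbitrary $z$, and to show that $\mathbb E\,d_z(u,v)=K(a,b;m,z)$. Expanding the product,
$$
\mathbb E\,d_z(u,v)=\sum_{S\subseteq\{1,\dots,m\}}(-z)^{|S|}\;\mathbb E\Big[\prod_{j\in S}u_jt^{\bar u_{<j}}\Big]\;\mathbb E\Big[\prod_{j\in S}v_jt^{v_{>j}}\Big].
$$

Fix $S$ of size $k$. Only words with particles at all positions of $S$ contribute, so we may assume $k\le\min(a,b)$. Deleting these positions from $u$ leaves an arbitrary word of length $m-k$ with $a-k$ particles, and lowers $\iota(u)$ by $\sum_{j\in S}\bar u_{>j}$. The same applies to $v$, with $b$ in place of $a$. For $j\in S$ we have
$$
\bar u_{<j}+\bar u_{>j}=m-a,\qquad v_{>j}+\bar v_{>j}=m-j.
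$$
By (7) and the identity ${m-k\brack a-k}/{m\brack a}={a\brack k}/{m\brack k}$, the two expectations are therefore
$$
t^{k(m-a)}\,{a\brack k}\Big/{m\brack k}\qquad\text{and}\qquad t^{\sum_{j\in S}(m-j)}\,{b\brack k}\Big/{m\brack k}.
$$
By (11) and (7), $\sum_{|S|=k}t^{\sum_{j\in S}(m-j)}=t^{\binom k2}{m\brack k}$. Hence
$$
\mathbb E\,d_z(u,v)=\sum_{k=0}^{\min(a,b)}(-z)^k\,t^{\binom k2+k(m-a)}\,{a\brack k}{b\brack k}\Big/{m\brack k}.
$$
This is (3) term by term, since $(t^{-r};t)_k=(-1)^kt^{\binom k2-rk}(t;t)_k{r\brack k}$. ∎

## 6. Several species, and proof of the theorem

Return to words $w\in\{0,\dots,n\}^M$, and fix $0\le i<n$. Let $w'$ be the word obtained from $w$ by replacing every $i+1$ by $i$. Let $w''$ be the subword of $w$ formed by its letters $i$ and $i+1$, read as particles and holes respectively. The map $w\mapsto(w',w'')$ is a bijection onto the pairs in which $w'$ has no letter $i+1$ and the length of $w''$ is the number of letters $i$ in $w'$. Define
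$$
R_i(u,v)=1_{\{u'=v'\}}\,R(u'',v''),
$$
where $R$ is the matrix (12) with parameter $\alpha_i$.

**Lemma 4.** *The matrix $R_i$ is orthogonal and commutes with every $h_j$. Moreover,*
$$
\widehat{R_i}(\xi,\eta)=\begin{cases}U^{\eta_i+\eta_{i+1}}_{\alpha_i}(\xi_i,\eta_i)&\text{if }\xi_k=\eta_k\text{ for all }k\ne i,i+1,\\ 0&\text{otherwise.}\end{cases}\tag{14}
$$

*Proof.* The matrix $R_i$ is a direct sum of matrices $R$, so it is orthogonal by Lemma 2.

Write $f(w)=f_{w'}(w'')$, so that $(R_if)_{w'}=Rf_{w'}$. If positions $j$ and $j+1$ hold the $r$th and $(r+1)$th letters $i$ of $w'$, then (9) gives
$$
(h_jf)_{w'}=h_rf_{w'}.
$$
In every other case, $\sigma_j$ leaves $w''$ unchanged, and $w'$ determines the order of $w_j$ and $w_{j+1}$. Then
$$
(h_jf)_{w'}=f_{\sigma_jw'}-q^{\operatorname{sgn}(w'_j-w'_{j+1})}f_{w'}.
$$
Applying $R$ to every $f_{w'}$ commutes with the first operation by Lemma 2, and with the second by linearity. So $R_ih_j=h_jR_i$.

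Finally, $\iota(w)=\iota(w')+\iota(w'')$. Let $\xi'$ be $\xi$ with species $i+1$ merged into species $i$. Then $w\in W_\xi$ exactly when $w'\in W_{\xi'}$ and $w''\in W_{\xi_i}$, where $w''$ is cut into blocks of lengths $\xi_i+\xi_{i+1}$. Hence
$$
P_\xi(w)=P_{\xi'}(w')\,P_{\xi_i}(w'').
$$
In $\widehat{R_i}(\xi,\eta)=\sum_{u,v}\sqrt{P_\xi(u)P_\eta(v)}\,R_i(u,v)$, the condition $u'=v'$ forces $\xi'=\eta'$. In that case the sum over $u'=v'$ contributes $\sum_{u'}P_{\xi'}(u')=1$, and the sum over $u'',v''$ is $\widehat R(\xi_i,\eta_i)$. Lemma 3 now gives (14). ∎

**Proof of the theorem.** By Lemma 1(i), the matrix $H_x=\mu^{1/2}\mathcal L_x\mu^{-1/2}$ is symmetric. This is detailed balance, so $\mu$ is reversible.

Put $X=R_{n-1}\cdots R_0$ and $\mathcal U=\widehat X$. By Lemma 4, $X$ is orthogonal and commutes with every $h_j$. Lemma 1 therefore gives
$$
\mathcal U^{\mathsf T}\mathcal U=\widehat{X^{\mathsf T}X}=I,\qquad H_x\,\mathcal U=\mathcal U H_x,\qquad \mathcal U=\widehat{R_{n-1}}\cdots\widehat{R_0}.\tag{15}
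$$

The entry $\mathcal U(\xi,\eta)$ is thus the sum of $\prod_i\widehat{R_i}(\zeta^{(i+1)},\zeta^{(i)})$ over chains of configurations $\eta=\zeta^{(0)},\dots,\zeta^{(n)}=\xi$. By (14), the step from $\zeta^{(i)}$ to $\zeta^{(i+1)}$ changes only species $i$ and $i+1$. This forces
$$
\zeta^{(i)}=(\xi_0,\dots,\xi_{i-1},\,b_i,\,\eta_{i+1},\dots,\eta_n).
$$
So there is exactly one such chain if $(\xi,\eta)$ is admissible, and none otherwise. In the admissible case its weight is $\prod_iU^{\vartheta_i}_{\alpha_i}(\xi_i,b_i)$. Comparing with (4), we find in both cases that
$$
\mathcal U(\xi,\eta)=\sqrt{\mu(\xi)\mu(\eta)}\;\mathcal C(\xi,\eta)\,\mathcal D(\xi,\eta).\tag{16}
$$
By (16), the identity $\mathcal U^{\mathsf T}\mathcal U=I$ is exactly (b).

For (a), let $\mathcal E=\mu^{-1/2}\,\mathcal U\mu^{-1/2}$, whose entries are $\mathcal C(\xi,\eta)\mathcal D(\xi,\eta)$. By (15) and the symmetry of $H_x$,
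$$
\mathcal L_x\mathcal E=\mu^{-1/2}H_x\,\mathcal U\mu^{-1/2}=\mu^{-1/2}\,\mathcal UH_x^{\mathsf T}\mu^{-1/2}=\mathcal E\mathcal L_x^{\mathsf T}.
$$
Since $\mathcal L_x$ preserves sectors, this identity holds separately on each pair of sectors. If a pair of sectors contains an admissible pair, then $\mathcal C$ is a nonzero constant there and can be cancelled. Otherwise $\mathcal D$ vanishes there. Hence $\mathcal L_x\mathcal D=\mathcal D\mathcal L_x^{\mathsf T}$. ∎

**Zero weights.** The statement in [FKZ] allows some sector weights to vanish. Detailed balance holds sector by sector, so $\mu$ is still reversible. Formula (4) then defines $\mathcal D$ only on the support of $\mu$, and (a) holds there for the same reason. In (b), the factor $\mu(\xi)$ cancels against the denominators of $\mathcal D$. In that cancelled form, (b) holds for $\eta,\bar\eta$ in the support, because $\mathcal U$ does not depend on the weights.
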